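# Riesz bases for the complex Robin Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bögli, Kennedy and Lang asked whether the root functions of the Laplacian with a complex Robin parameter form a Riesz basis on every bounded Lipschitz domain in dimension $d\ge2$. We show that the answer is no, for every $d\ge2$ and every non-real parameter. On the other hand, on every planar Lipschitz domain they form a Riesz basis with parentheses. In dimensions $d\ge5$ the naturally ordered expansion can diverge however parentheses are inserted. The positive result comes from an averaged version of the local form-subordination condition of Mityagin and Siegl, which requires no spectral gaps.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and let $\alpha\in\mathbb C$. The Robin Laplacian $T_{\Omega,\alpha}$, with boundary condition $\partial_\nu u+\alpha u=0$, is the operator in $L^2(\Omega)$ associated with the form
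$$\int_\Omega|\nabla u|^2+\int_{\partial\Omega}\alpha|u|^2,\qquad u\in H^1(\Omega).$$
It is m-sectorial and has compact resolvent. Its *root functions* are its eigenfunctions and generalized eigenfunctions.

For a finite set $S$ of eigenvalues, let $P_S$ be the Riesz projection. If there is a Riesz basis of root functions, then each $P_S$ is a coordinate projection, so $\sup_S\|P_S\|<\infty$.

### Previous results

Bögli, Kennedy and Lang [3] obtained a Riesz basis for intervals and rectangular boxes. For general $\Omega$ they obtained, using a theorem of Agranovich [2], only an Abel basis of order $(d-1)/2+\delta$. This means that the expansion is summable after parentheses and exponential convergence factors are inserted. In [3, §5] they pose the open problem of whether there is a Riesz basis when $d\ge2$.

The available general theorems do not give a basis with parentheses here, even for $d=2$.

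* The Markus–Matsaev theorem [10, Thm. 6.12] and its version for forms [2] treat perturbations subordinate of order $\kappa$ when the eigenvalue counting function is $O(\Lambda^{1-\kappa})$. The Robin form has $\kappa=1/2$, which forces $d=1$. For $d=2$ these theorems cover only bounded perturbations.
* Theorems based on *local* subordination [1, 12, 13, 15] bound the perturbation on each unperturbed eigenfunction or eigenspace. They also need gap or non-condensation hypotheses on the spectrum, which are not available for a general domain. The recent paper [13] treats singular potentials on spheres in this way.

To my knowledge, Abel summability was therefore the best result for general domains in every dimension $d\ge2$.

### New results

**Theorem 1.** *Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. Let $\alpha\in L^p(\partial\Omega)$ and $V\in L^p(\Omega)$ be complex valued, with $p>1$. Let $T$ be the form realization of $-\Delta+V$ with boundary condition $\partial_\nu u+\alpha u=0$.*

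*There are $k_0$ and numbers $r_k\in(2^k,2^{k+1})$, $k\ge k_0$, with the following property. Let $P_k$ be the Riesz projection for the eigenvalues with $\operatorname{Re}\lambda<r_k$, and put $Q_{k_0}=P_{k_0}$ and $Q_k=P_k-P_{k-1}$ for $k>k_0$. Then, for all $f\in L^2(\Omega)$,*
$$f=\sum_kQ_kf\ \text{ unconditionally},\qquad C^{-1}\|f\|^2\le\sum_k\|Q_kf\|^2\le C\|f\|^2. \tag{1}$$
*That is, the root functions form a Riesz basis with parentheses.*

The parentheses cannot be removed, and the question of [3] has a negative answer.

**Theorem 2.** *For every $d\ge2$ and every $\alpha\in\mathbb C\setminus\mathbb R$ there is a bounded Lipschitz domain $\Omega\subset\mathbb R^d$ such that $L^2(\Omega)$ has no Riesz basis of root functions of $T_{\Omega,\alpha}$.*

There are also explicit convex examples. Let $q_*$ be a root of $\sin q+q=0$ in the open first quadrant, for instance $q_*\approx4.2124+2.2507i$. Put $\alpha_*=\sqrt2(\cos q_*-1)$.

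**Theorem 3.** *Let $\triangle$ be the equilateral triangle of side $\sqrt{2/3}$.*

*(a) The operator $T_{\triangle,\alpha_*}$ has eigenvalues $\lambda_n\to\infty$ with $\|P_{\{\lambda_n\}}\|\ge C^{-1}|\lambda_n|^{1/2}$.*

*(b) There is $\ell>0$ such that, for every $d\ge5$, the Robin Laplacian on $\triangle\times(0,\ell)^{d-2}$ with parameter $\alpha_*$ satisfies*
$$\lim_{r\to\infty}\|P_{\{\operatorname{Re}\lambda<r\}}\|=\lim_{r\to\infty}\|P_{\{|\lambda|<r\}}\|=\infty .$$
*If the expansion is ordered by real part or by modulus, no placement of parentheses makes it converge for all $f$.*

I do not decide whether parentheses suffice when $d=3$ or $4$.

### The idea

Mityagin and Siegl [12] replace a global bound on a form $b$ by a factorized bound $|b(\psi_i,\psi_j)|\le w_iw_j$ in the unperturbed eigenbasis. They then prove the required Bessel inequalities by the Schur test.

We keep both steps, but require only that $w_j^2$ be bounded *on average*. For the planar Robin form this holds (compare [14] for smooth domains), although $w_j$ is unbounded even for a disc. In place of contours through spectral gaps, we use vertical lines chosen by maximal inequalities. The resulting Theorem 1 is also used in the proof of Theorem 2.

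The counterexamples realize, for the Laplacian, the nearly degenerate $2\times2$ blocks of the abstract examples in [1] and [12, §5.1].

Inner products are linear in the first variable. The letter $C$ denotes constants that may change from line to line.

## 2. Averaged local form-subordination

Let $A\ge1$ be self-adjoint with compact resolvent in a Hilbert space $\mathcal H$. Let $(\psi_j)$ be an orthonormal basis with $A\psi_j=\mu_j\psi_j$. Let $G$ be a linear map from $D(A^{1/2})$ to a Hilbert space $\mathcal K$, and let $J$ be an operator on $\mathcal K$ with $\|J\|\le1$. Put
$$b(u,v)=\langle JGu,Gv\rangle,\qquad g_j=G\psi_j,\qquad w_j=\|g_j\|.$$
Then $|b(\psi_i,\psi_j)|\le w_iw_j$.

**Theorem 4.** *Suppose that, for some $0\le s<1/2$,*
$$\|Gu\|\le C\|A^su\|\quad(u\in D(A^{1/2})), \tag{2}$$
$$\sum_{\mu_j\le\Lambda}w_j^2\le C\Lambda\quad(\Lambda\ge1). \tag{3}$$
*Then the conclusion of Theorem 1 holds for the form sum $T$ of $A$ and $b$.*

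By (2), $b$ has relative form bound zero. So $T$ is m-sectorial with compact resolvent [8, Thm. VI.3.4].

The first lemma is a variant of Hall's lemma in potential theory.

**Lemma 5.** *Let $U=H-\log|D|\ge0$ in the upper half-plane, where $H$ is harmonic and $D$ is holomorphic. If $U(i)\le1$, then*
$$\Big|\Big\{x\in[0,1]:\ \sup_{0<y\le1}U(x+iy)>t\Big\}\Big|\le C/t\qquad(t>0),$$
*with an absolute constant $C$.*

*Proof.* Write $z=x+iy$. The Riesz–Herglotz representation of a nonnegative superharmonic function gives
$$U(z)=ay+\int_{\mathbb R}\frac{y\,d\sigma(\xi)}{|z-\xi|^2}+\sum_\zeta g(z,\zeta),\qquad g(z,\zeta)=\frac12\log\Big(1+\frac{4y\eta}{|z-\zeta|^2}\Big).$$
Here $a\ge0$, $\sigma\ge0$, and $\zeta=\xi+i\eta$ runs over the zeros of $D$ with multiplicity. Since $g(i,\zeta)\ge2\eta/|i-\bar\zeta|^2\ge\eta/(1+|\zeta|^2)$,
$$a+\int\frac{d\sigma}{1+\xi^2}+\sum_\zeta\frac{\eta}{1+|\zeta|^2}\le1 .$$

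Let $0\le x\le1$ and $0<y\le1$. We have $g\le2y\eta/|z-\zeta|^2$. Hence $ay$, the integral over $|\xi|>3$ and the sum over $|\zeta|>3$ together contribute at most $10$.

For the remaining zeros there are two cases.

* If $|x-\xi|\ge\eta$, then $|z-\xi|\le2|z-\zeta|$, so $g\le8y\eta/|z-\xi|^2$.
* If $|x-\xi|<\eta$, then $y\le\eta+|z-\zeta|$ gives $g\le\log(1+2\eta/|x-\xi|)$. The integral of this bound over $|x-\xi|<\eta$ is at most $4\eta$.

The measure $\tau=\sigma|_{[-3,3]}+\sum_{|\zeta|\le3}\eta\,\delta_\xi$ has mass at most $10$. Its Poisson integral is bounded by its Hardy–Littlewood maximal function $\tau^*$. Thus
$$\sup_{0<y\le1}U(x+iy)\le10+C\tau^*(x)+F(x),\qquad\|F\|_{L^1}\le40 .$$
The weak $(1,1)$ inequality and Chebyshev's inequality finish the proof. ∎

The next lemma replaces the gap condition. Choosing contours by means of determinants is classical [10]. What matters here is that the constant does not depend on the number or spacing of the poles.

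**Lemma 6.** *Let $m\ge1$ and let $I$ be a bounded open interval. Consider a finite sum*
$$M(z)=\sum_j\frac{\langle\cdot,g_j\rangle g_j}{\mu_j-z},\qquad\mu_j\in\mathbb R,\qquad\sum_j\|g_j\|^2\le m|I|,$$
*and let $\|J\|\le1$. There is $r\in I$, different from all the $\mu_j$, such that*
$$\sup_{y\in\mathbb R}\|(1+JM(r+iy))^{-1}\|\le C_m, \tag{4}$$
$$\sum_{|\mu_j-r|\le t}\|g_j\|^2\le C_mt\quad(t>0). \tag{5}$$
*The constant $C_m$ depends only on $m$.*

*Proof.* The statement is invariant under translations, and under multiplying $z,\mu_j,I$ by $a>0$ and $g_j$ by $\sqrt a$. So assume $I=(0,1/(4m))$ and $\sum\|g_j\|^2\le1/4$. In this proof $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms.

For $|y|\ge1$ we have $\|M(x+iy)\|_1\le1/4$, so the bound in (4) is immediate there.

Let $\operatorname{Im}z>0$. Then $\operatorname{Im}M\ge0$, so $\Theta=(1-iM)^{-1}$ exists and $\|\Theta\|\le1$. Put $N=M\Theta$. For $f=(1-iM)v$,
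$$\operatorname{Im}\langle Nf,f\rangle=\operatorname{Im}\langle Mv,v\rangle+\|Mv\|^2\ge\|Nf\|^2 .$$
Hence $\|N\|_2^2\le\operatorname{Im}\operatorname{tr}N$. Since $\Theta=1+iN$,
$$(1+JM)\Theta=1+X,\qquad X=(J+i)N,\qquad\|X\|_2^2\le4\operatorname{Im}\operatorname{tr}N .$$

Let $D=\det(1+X)e^{-\operatorname{tr}X}$. Carleman's inequalities [6, §XI.6] state that
$$|D|\le e^{\|X\|_2^2/2},\qquad |D|\,\|(1+X)^{-1}\|\le e^{(1+\|X\|_2^2)/2}\quad\text{if }D\ne0.$$
Therefore
$$U:=2\operatorname{Im}\operatorname{tr}N-\log|D|\ge0,\qquad\|(1+JM)^{-1}\|\le e^{1/2+U}.$$

At $z=i$ we have $\|N\|_1\le1/4$ and $\|X\|_1\le1/2$. Apply $|\log(1+\lambda)-\lambda|\le|\lambda|^2$, valid for $|\lambda|\le1/2$, to the eigenvalues of $X$. This gives $U(i)\le3/4$.

By Lemma 5, the bound in (4) holds for all $y>0$, provided $r$ avoids a set of measure at most $|I|/4$. Replacing $(z,\mu_j,J)$ by $(-z,-\mu_j,-J)$ gives the same for $y<0$. The weak $(1,1)$ inequality for the measure $\sum\|g_j\|^2\delta_{\mu_j}$ gives (5) outside a third set of measure at most $|I|/4$.

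Choose $r\in I$ outside these three sets and different from the $\mu_j$. The case $y=0$ follows by continuity. ∎

### Proof of Theorem 4

**Step 1: the resolvent.** Put $R(z)=(A-z)^{-1}$, and let $G_s$ be the bounded extension of $GA^{-s}$. Define
$$M(z)=G_sA^{2s}R(z)G_s^*=\sum_j\frac{\langle\cdot,g_j\rangle g_j}{\mu_j-z}.$$
The sum over any set of indices has norm at most $C\sup\mu_j^{2s}/|\mu_j-z|$, with the supremum taken over that set.

If $z\notin\sigma(A)$ and $1+JM(z)$ is invertible, then $z\notin\sigma(T)$ and
$$(T-z)^{-1}=R(z)-(GR(\bar z))^*(1+JM(z))^{-1}JGR(z). \tag{6}$$
Indeed, put $\phi=(1+JM(z))^{-1}JGR(z)f$ and $u=R(z)f-(GR(\bar z))^*\phi$. Then $u\in D(A^{1/2})$ and $JGu=\phi$. For $v\in D(A^{1/2})$,
$$\langle A^{1/2}u,A^{1/2}v\rangle-z\langle u,v\rangle=\langle f,v\rangle-\langle\phi,Gv\rangle .$$
So $(T-z)u=f$. Since $T$ has compact resolvent, surjectivity of $T-z$ implies invertibility.

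**Step 2: choice of lines.** Let $\Lambda=2^k$. Call $j$ *near* if $\Lambda/2\le\mu_j\le4\Lambda$, and *far* otherwise. For far $j$ and $r\in(\Lambda,2\Lambda)$,
$$\frac{\mu_j^{2s}}{|\mu_j-r|}\le2\Lambda^{2s-1}. \tag{7}$$
By (3), Lemma 6 applies to the near part of $M$ on $I=(\Lambda,2\Lambda)$, with $m$ independent of $k$. Let $r_k$ be the point it provides.

By (7), the far part of $M$ has norm $O(\Lambda^{2s-1})$ on the line $\operatorname{Re}z=r_k$. A Neumann series therefore gives, for $k_0$ large,
$$\|(1+JM(r_k+iy))^{-1}\|\le C\qquad(y\in\mathbb R,\ k\ge k_0). \tag{8}$$

**Step 3: the Schur test.** Put $\Gamma_k(f)=\int_{\mathbb R}\|GR(r_k+iy)f\|^2dy$. We claim that
$$\sum_k\Gamma_k(f)\le C\|f\|^2. \tag{9}$$
Write $f=\sum f_j\psi_j=f^{\rm near}+f^{\rm far}$ and $d_j=|\mu_j-r_k|$. By (2) and (7),
$$\Gamma_k(f^{\rm far})\le C\sum_{j\text{ far}}\frac{\mu_j^{2s}|f_j|^2}{d_j}\le C\,2^{k(2s-1)}\|f\|^2,$$
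which is summable in $k$.

For nonzero real $a,a'$, the integral $\int_{\mathbb R}(a-iy)^{-1}(a'+iy)^{-1}dy$ equals $2\pi/(|a|+|a'|)$ if $aa'>0$, and is zero otherwise. Hence
$$\Gamma_k(f^{\rm near})\le2\pi\sum_{i,j\text{ near}}\frac{w_iw_j}{d_i+d_j}|f_i||f_j|.$$
Discard the indices with $w_j=0$ and use the Schur test with weights $w_jd_j^{-1/2}$. By (5), and because the integrand below is decreasing,
$$\sum_{j\text{ near}}\frac{w_iw_j}{d_i+d_j}\,\frac{w_j}{\sqrt{d_j}}\le Cw_i\int_0^\infty\frac{dt}{(d_i+t)\sqrt t}=C\pi\frac{w_i}{\sqrt{d_i}}.$$
Thus $\Gamma_k(f^{\rm near})\le C\|f^{\rm near}\|^2$. Each $j$ is near for at most four values of $k$, so (9) follows.

**Step 4: conclusion.** Let $E_k$ be the spectral projection of $A$ for $(-\infty,r_k)$. Integrate (6) around the half-disc $\{\operatorname{Re}z<r_k,\ |z-r_k|<\rho\}$ and let $\rho\to\infty$.

On the arc, $\|M(z)\|=O(\rho^{2s-1})$ and $\|GR(z)\|=O(\rho^{s-1})$. So the arc contributes $O(\rho^{2s-1})\to0$ to $P_k-E_k$. By (8),
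$$|\langle(P_k-E_k)f,g\rangle|\le C\,\Gamma_k(f)^{1/2}\Gamma_k(g)^{1/2}.$$
Together with (9), this shows that $P_k\to1$ weakly and that
$$\sum_k|\langle Q_kf,g\rangle|\le C\|f\|\|g\|.$$

In particular the ranges of the $Q_k$ span a dense subspace, and all the operators $Y=\sum_{k\le n}\pm Q_k$ have norm at most $C$. Hence $\sum Q_kf$ converges unconditionally to $f$. Since $Y^2=P_n$, we have $C^{-1}\|P_nf\|\le\|Yf\|\le C\|f\|$. Averaging the squares over all signs and letting $n\to\infty$ gives (1). ∎

## 3. Proof of Theorem 1

We may assume $p<\infty$. Let $A$ be the Neumann Laplacian plus $1$, and put
$$\mathcal K=L^2(\partial\Omega)\oplus L^2(\Omega),\qquad Gu=\big(|\alpha|^{1/2}u|_{\partial\Omega},\ |V-1|^{1/2}u\big).$$
Let $J$ be multiplication by the complex signs of $\alpha$ and $V-1$. We verify (2) and (3).

A bounded Lipschitz domain has the $H^1$ extension property. In the plane this gives $\|e^{-tA}\|_{L^2\to L^\infty}\le Ct^{-1/2}$ for $0<t\le1$ [5, §2.4]. So every $u\in\operatorname{span}\{\psi_j:\mu_j\le\Lambda\}$ satisfies
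$$\|u\|_{L^\infty(\partial\Omega)}\le\|u\|_{L^\infty(\Omega)}\le C\Lambda^{1/2}\|u\|. \tag{10}$$
Applying (10) to a countable dense set of such $u$ gives $\sum_{\mu_j\le\Lambda}|\psi_j|^2\le C\Lambda$ almost everywhere, both in $\Omega$ and on $\partial\Omega$. Integration against $|V-1|$ and $|\alpha|$ gives (3).

For the same $u$, the trace inequality $\|u\|^2_{L^2(\partial\Omega)}\le C\|u\|\|u\|_{H^1}$ gives $\|u\|_{L^2(\partial\Omega)}\le C\Lambda^{1/4}\|u\|$. Let $p'$ be the conjugate exponent. Hölder's inequality and (10) give
$$\|Gu\|\le C\big(\|u\|_{L^{2p'}(\partial\Omega)}+\|u\|_{L^{2p'}(\Omega)}\big)\le C\Lambda^{s_0}\|u\|,\qquad s_0=\frac12-\frac1{4p'}.$$
Summing over dyadic spectral intervals gives (2) for any $s\in(s_0,1/2)$. This holds first for finite sums of eigenfunctions, and then on $H^1(\Omega)$ by Fatou's lemma. Theorem 4 now applies. ∎

## 4. Proof of Theorem 3

### 4.1. The number $q_*$

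For $q=a+ib$, the equation $\sin q+q=0$ reads
$$\sin a\cosh b=-a,\qquad\cos a\sinh b=-b.$$
For $a\in(\pi,3\pi/2]$, the first equation defines $b=b(a)>0$. The function $\cos a\sinh b+b$ tends to $-\infty$ as $a\downarrow\pi$ and is positive at $3\pi/2$. So $q_*$ exists.

Put $c=2(\cos q_*-1)=\sqrt2\,\alpha_*$. For any root in the open first quadrant, $\sin a$ and $\cos a$ are negative. Hence
$$\operatorname{Re}c<0,\qquad\operatorname{Im}c>0,\qquad\operatorname{Re}(q_*c)<0. \tag{11}$$

The root $q_*$ corresponds to a double eigenvalue of the Robin problem on an interval, known in duct acoustics through Cremer's optimal impedance. The discussion of the interval in [3, §2] overlooks such points. We verify directly everything we use about them.

### 4.2. Exact eigenfunctions

Realize the triangle as
$$\triangle=\{x\in\mathbb R^3:\ x_1+x_2+x_3=0,\ x_1<x_2<x_3<x_1+1\}.$$
We use the Bethe ansatz of Lieb and Liniger [9]. For real parameters, the Robin eigenfunctions of the triangle were found by McCartin [11].

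For $k\in\mathbb C^3$ with $k_1+k_2+k_3=0$, set
$$u(x)=\sum_{\sigma\in S_3}\operatorname{sgn}\sigma\prod_{a<b}\big(k_{\sigma(b)}-k_{\sigma(a)}-ic\big)\,\exp\Big(i\sum_ak_{\sigma(a)}x_a\Big).$$
This function is constant in the direction $(1,1,1)$. So on $\triangle$ it satisfies $-\Delta u=(\sum k_a^2)u$.

Pairing the terms that differ by a transposition of positions $a$ and $a+1$ shows that
$$(\partial_{a+1}-\partial_a)u=cu\quad\text{on }x_a=x_{a+1}\qquad(a=1,2).$$
This is the Robin condition with parameter $c/\sqrt2=\alpha_*$ on two sides.

Put $S(t)=(t-ic)/(t+ic)$, and suppose that
$$e^{ik_a}\prod_{b\ne a}S(k_a-k_b)=1\qquad(a=1,2,3). \tag{12}$$
Comparing coefficients gives $u(x_2,x_3,x_1+1)=u(x_1,x_2,x_3)$. Hence $(\partial_1-\partial_3)u=cu$ on $x_3=x_1+1$, which is the Robin condition on the third side.

Take $k=(K+q,K-q,-2K)$, so that $\sum k_a^2=6K^2+2q^2$. For large $K$ put
$$\vartheta_\pm=\arctan\frac c{3K\pm q},\qquad\Phi(q)=e^{iq}S(2q).$$
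Since $S(3K\pm q)=e^{-2i\vartheta_\pm}$ and $S(-t)=1/S(t)$, the equations (12) follow from
$$K=2\pi n+\vartheta_++\vartheta_-,\qquad\Phi(q)=e^{i(\vartheta_+-\vartheta_-)},\qquad n\in\mathbb N. \tag{13}$$

### 4.3. Proof of (a)

From $q_*=-\sin q_*$ we get
$$2q_*-ic=2i(1-e^{-iq_*}),\qquad2q_*+ic=2i(e^{iq_*}-1),\qquad4q_*^2+c^2=-4c\ne0 .$$
Thus $\Phi(q_*)=1$. The logarithmic derivative $\Phi'/\Phi=i+4ic/(4q^2+c^2)$ vanishes at $q_*$, and its derivative there is $-2iq_*/c$. Therefore
$$\log\Phi(q)=-\frac{iq_*}c(q-q_*)^2+O(|q-q_*|^3).$$

Let $n$ be large and let $q$ lie in a fixed small disc about $q_*$. By the contraction principle, the first equation of (13) has a solution $K$ that is holomorphic in $q$. Uniformly in $q$,
$$K=2\pi n+\frac c{3\pi n}+O(n^{-3}),\qquad\vartheta_+-\vartheta_-=-\frac{cq}{18\pi^2n^2}+O(n^{-4}).$$
Put $q=q_*+w/n$ with $w$ bounded. The second equation becomes $w^2=c^2/(18\pi^2)+O(1/n)$, with a holomorphic error term. By Rouché's theorem it has solutions $w=\pm c/(3\sqrt2\,\pi)+O(1/n)$. The corresponding values of $6K^2+2q^2$ are
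$$\lambda_n^\pm=24\pi^2n^2+8c+2q_*^2\pm\frac{2\sqrt2\,q_*c}{3\pi n}+O(n^{-2}). \tag{14}$$
They are distinct for large $n$.

Let $u_n^\pm$ be the corresponding functions $u$, divided by $(6\pi n)^2$. In both cases
$$k=2\pi n(1,1,-2)+q_*(1,-1,0)+O(1/n).$$
Grouping the terms according to the position of $k_3$ gives, uniformly on $\triangle$,
$$u_n^\pm(x)=\sum_{a=1}^3e^{-6\pi inx_a}F_a(x)+O(1/n).$$
The functions $F_a$ depend neither on $n$ nor on the sign, and
$$F_3=-(2q_*+ic)e^{iq_*(x_1-x_2)}-(2q_*-ic)e^{-iq_*(x_1-x_2)}\not\equiv0 .$$
By the Riemann–Lebesgue lemma, $\|u_n^\pm\|^2\to\sum\|F_a\|^2>0$. So $u_n^\pm$ are eigenfunctions, and
$$\|u_n^+\|\ge C^{-1}n\,\|u_n^+-u_n^-\|. \tag{15}$$
The projection $P_{\{\lambda_n^+\}}$ maps $u_n^+-u_n^-$ to $u_n^+$. This proves (a). ∎

### 4.4. Proof of (b)

**Lemma 7.** *There is a dense set of $\theta\in\mathbb R$ with the following property. For every $N$, finitely many of the arcs*
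$$\{x:\operatorname{dist}(x-\theta n^2,\mathbb Z)<3/n\},\qquad n\ge N,$$
*cover $\mathbb R/\mathbb Z$.*

*Proof.* For fixed $N$, the set of such $\theta$ is open by compactness. We show that it contains every $a/3^k$ with $k\ge1$, $3\nmid a$ and $3^k\ge N$.

Every residue congruent to $1$ modulo $3$ is a square modulo $3^k$. So, for $3^k\le n<2\cdot3^k$, the numbers $an^2$ cover all residues modulo $3^k$ that are congruent to $a$ modulo $3$. Every $x$ is therefore within $3/(2\cdot3^k)<3/n$ of some $an^2/3^k$, modulo $1$.

The set is thus open and dense, and Baire's theorem applies. ∎

By (11) and (14),
$$\operatorname{Re}\lambda_n^\pm=24\pi^2n^2+\gamma_0\mp B/n+O(n^{-2}),\qquad\gamma_0\in\mathbb R,\quad B>0 .$$
Choose $\ell$ so that $\theta=3\ell^2$ has the property in Lemma 7 and $\delta:=8\pi^2/\ell^2<B/6$. Note that $\delta\theta=24\pi^2$.

On $(0,\ell)$, the function $\cos(ky-\arctan(\alpha_*/k))$ is a Robin eigenfunction whenever $k\ell=\pi m+2\arctan(\alpha_*/k)$. This gives eigenvalues $(\pi m/\ell)^2+4\alpha_*/\ell+o(1)$ as $m\to\infty$.

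By the theorems of Gauss and Siegel, $8j+3$ has at least $C_\varepsilon^{-1}j^{1/2-\varepsilon}$ representations as a sum of three squares (see [7]). By the divisor bound, only $O(j^\varepsilon)$ of them have a component below any fixed bound. So we can choose representations whose smallest component tends to infinity with $j$.

Use these in three coordinates of the cube, and use a fixed eigenfunction in each remaining coordinate. Then $(0,\ell)^{d-2}$ has Robin eigenfunctions $e_j$ with eigenvalues
$$\nu_j=\delta j+\gamma+o(1)\qquad(j\to\infty),$$
for some $\gamma\in\mathbb C$.

Fix a large $N$ and a finite cover as in Lemma 7. Given $r$, apply the cover to $x=(r-\gamma_0-\operatorname{Re}\gamma)/\delta$. We obtain $n\ge N$, lying in a fixed finite set, and an integer $j$ such that
$$|24\pi^2n^2+\delta j+\gamma_0+\operatorname{Re}\gamma-r|<\frac B{2n}.$$
As $r\to\infty$, also $j\to\infty$. Hence, for all large $r$,
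$$\operatorname{Re}(\lambda_n^++\nu_j)<r-\frac B{4n},\qquad\operatorname{Re}(\lambda_n^-+\nu_j)>r+\frac B{4n}.$$
The imaginary parts are bounded, so also $|\lambda_n^++\nu_j|<r<|\lambda_n^-+\nu_j|$ for large $r$.

In either ordering, and however ties are broken, a partial-sum projection at level $r$ fixes $u_n^+\otimes e_j$ and annihilates $u_n^-\otimes e_j$. By (15), its norm is at least $N/C$. Since $N$ is arbitrary, these norms tend to infinity. By the uniform boundedness principle, no subsequence of the partial sums converges for all $f$. ∎

## 5. Proof of Theorem 2

We show that arbitrarily small changes of the boundary create approximate Jordan chains. A Riesz basis of root functions may contain exact Jordan chains, so we first show that exact chains are exceptional.

**Lemma 8.** *Let $\Omega$ be a bounded Lipschitz domain. For all but countably many $\beta\in\mathbb C$, every root function of $T_{\Omega,\beta}$ is an eigenfunction.*

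*Proof.* The operators $T_{\Omega,\beta}$ form a holomorphic family with compact resolvent. By [8, §§II.1, VII.1, VII.4], the closed set
$$Z=\{(\beta,\lambda):\lambda\in\sigma(T_{\Omega,\beta})\}\subset\mathbb C^2$$
is locally the zero set of a monic polynomial in $\lambda$ with coefficients holomorphic in $\beta$. Outside a discrete subset $Z_0$, it is locally a holomorphic graph $\lambda=\lambda(\beta)$, along which the eigennilpotent is holomorphic.

Let $Y$ be an irreducible component of $Z$. By standard properties of analytic curves [4], $Y$ is closed, $Y\setminus Z_0$ is connected, and the maximum principle holds on $Y$. The coordinate $\beta$ is nonconstant on $Y$, so its image is open. In particular $Y$ is not compact.

We claim that this image meets $\mathbb R$. Otherwise, by connectedness, we may assume $\operatorname{Im}\beta>0$ on $Y$; the other sign is symmetric. An eigenfunction $u$ satisfies
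$$\operatorname{Im}\lambda\,\|u\|^2=\operatorname{Im}\beta\,\|u\|^2_{L^2(\partial\Omega)},$$
so $\operatorname{Im}\lambda\ge0$ on $Y$. Then $1/((\beta+i)(\lambda+i))$ is holomorphic and nonzero on $Y$, and tends to zero at infinity. This contradicts the maximum principle.

The image therefore contains a real interval, so $Y\setminus Z_0$ contains an arc on which $\beta$ is real. On this arc the operator is self-adjoint and the eigennilpotent vanishes. By the identity theorem it vanishes on all of $Y\setminus Z_0$. Since $Z_0$ is countable, the lemma follows. ∎

By complex conjugation we may assume $\operatorname{Im}\alpha>0$. Let $\mathcal X$ be the set of positive $h\in C^\infty[0,1]$ with $h^{(j)}(0)=0$ for all $j\ge1$, with the $C^\infty$ topology. Functions that are constant near $0$ are dense in $\mathcal X$. For $(h,t)$ in the Baire space $\mathcal X\times(0,\infty)$, put
$$\Omega_h=\{(x,y):0<x<1,\ 0<y<h(x)\},\qquad T(h,t)=T_{\Omega_h,t\alpha}.$$

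Transfer these operators to the unit square by the unitary map $u\mapsto h(x)^{1/2}u(x,h(x)y)$. The resulting forms all have domain $H^1$, and their coefficients depend continuously on $(h,t)$ in the uniform norm. So the resolvents depend continuously on $(h,t)$ in norm [8, §VI.3]. Consequently the sets
$$\mathcal O_M=\{(h,t):\ \|P_S\|>M\text{ for some finite }S\subset\sigma(T(h,t))\}$$
are open.

We show that each $\mathcal O_M$ is dense. Suppose instead that a nonempty open set $\mathcal U$ is disjoint from $\mathcal O_M$.

**Step 1: an inequality excluding approximate Jordan chains.** We claim that if $(h,t)\in\mathcal U$ and $T=T(h,t)$, then
$$\|u\|^2\le(2M)^4\Big(\|(T-z)u\|\,\|v\|+\|u\|\,\|(T-z)v-u\|\Big) \tag{16}$$
for all $z\in\mathbb C$ and $u,v\in D(T)$.

Suppose first that all root functions of $T$ are eigenfunctions. By Theorem 1 they span a dense subspace. All finite sums $\sum\pm P_{\{\lambda\}}$ have norm at most $2M$. Averaging over signs shows that
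$$\langle f,g\rangle_*=\sum_\lambda\langle P_{\{\lambda\}}f,P_{\{\lambda\}}g\rangle$$
is an inner product with $(2M)^{-1}\|f\|\le\|f\|_*\le2M\|f\|$. Moreover,
$$|\langle u,(T-z)v\rangle_*|\le\sum_\lambda|\lambda-z|\,\|P_{\{\lambda\}}u\|\,\|P_{\{\lambda\}}v\|\le\|(T-z)u\|_*\|v\|_* .$$
Writing $\|u\|_*^2=\langle u,(T-z)v\rangle_*+\langle u,u-(T-z)v\rangle_*$ gives (16).

In general, Lemma 8 provides $t_j\to t$ such that the first case applies to $T_j=T(h,t_j)$. Fix a large negative $z_0$. The vectors $u_j=(T_j-z_0)^{-1}(T-z_0)u$ satisfy $u_j\to u$ and $T_ju_j\to Tu$, and likewise for $v$. So (16) passes to the limit.

**Step 2: reduction to one dimension.** Fix $(h,t)\in\mathcal U$ such that $h$ equals a constant $h_0$ on some interval $[0,3\rho]\subset[0,1)$. Put $\beta=t\alpha$. Let $W\in C_c^\infty(0,3\rho)$ be any real function, and let $L=-d^2/dx^2+W$ on
$$\mathcal D=\{\varphi\in H^2(0,3\rho):\ \varphi'(0)=\beta\varphi(0),\ \varphi=0\text{ near }3\rho\}.$$
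We claim that (16) holds with $L$ in place of $T$, for all $u,v\in\mathcal D$. By density in the $H^2$ norm, it suffices to treat smooth $u$ and $v$.

Define $h_n$ by $(\pi n/h_n)^2=(\pi n/h)^2+W$. Then $h_n-h$ is supported in $\operatorname{supp}W$ and is $O(n^{-2})$ in every $C^j$ norm. So $(h_n,t)\in\mathcal U$ for large $n$.

For $\eta$ in a small complex disc about $h_0$, the equation
$$k\eta=\pi n+2\arctan(\beta/k)$$
has a holomorphic solution $k_n(\eta)=\pi n/\eta+O(1/n)$. For $0\le x\le3\rho$, put $\kappa(x)=k_n(h_n(x))$ and $\kappa_0=k_n(h_0)$. By Cauchy's estimates,
$$\kappa-\kappa_0=O(1/n)\text{ in every }C^j,\qquad\kappa^2=\kappa_0^2+W+O(n^{-2}),\qquad\operatorname{Im}\kappa=O(1/n).$$

For smooth $\varphi\in\mathcal D$, put
$$\chi_n(x,y)=\cos\big(\kappa(x)y-\arctan(\beta/\kappa(x))\big),\qquad U=\varphi(x)\chi_n(x,y),$$
and extend $U$ by zero for $x\ge3\rho$. Uniformly on $\Omega_{h_n}$,
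$$(-\Delta-\kappa_0^2)U=(L\varphi)\chi_n+O(1/n).$$

The function $U$ satisfies the Robin condition exactly on the bottom and on the two vertical sides. On the top $y=h_n(x)$ it satisfies $U_y+\beta U=0$. There the argument of the cosine equals $\pi n+\arctan(\beta/\kappa)$. So the restrictions of $U$ and $U_x$ to the top are bounded in $C^2$ as functions of $x$. The defect on the top,
$$e=(\partial_\nu+\beta)U=\beta U-\frac{\beta U+h_n'U_x}{\sqrt{1+h_n'^2}},$$
is therefore $O(n^{-2})$ in $C^2$. It is supported in $\operatorname{supp}W$.

Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=0$ and $\zeta'(0)=1$, and define
$$\mathcal E_n\varphi=U-\frac{e(x)}{n\sqrt{1+h_n'(x)^2}}\,\zeta\big(n(y-h_n(x))\big).$$
For large $n$ this smooth function satisfies the Robin condition on all four sides, so it lies in $D(T(h_n,t))$. The correction term is $O(n^{-3})$ and its Laplacian is $O(1/n)$. Hence
$$\mathcal E_n\varphi=\varphi\chi_n+O(n^{-3}),\qquad(T(h_n,t)-\kappa_0^2)\mathcal E_n\varphi=(L\varphi)\chi_n+O(1/n).$$
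Also $\|g\chi_n\|^2\to\frac{h_0}2\|g\|^2$ for every $g\in L^2(0,3\rho)$. Apply (16) to $\mathcal E_nu$, $\mathcal E_nv$ and $z+\kappa_0^2$, and let $n\to\infty$. This proves the claim, with a constant independent of $W$.

**Step 3: a potential that violates the inequality.** Put $z_*=(q_*/(2\rho))^2$. On $[0,\rho]$, let $u_0$ be the function $\cos(\sqrt z(\rho-x))$ and let $v_0$ be its $z$-derivative, both evaluated at $z=z_*$. Then
$$-u_0''=z_*u_0,\qquad-v_0''=z_*v_0+u_0,\qquad u_0'(\rho)=v_0'(\rho)=0 .$$
With $q=2\rho\sqrt z$, the logarithmic derivative of the cosine at $x=0$ is $q\tan(q/2)/(2\rho)$. Its $q$-derivative is $(\sin q+q)/(4\rho\cos^2(q/2))$, which vanishes at $q_*$. So both $u_0$ and $v_0$ satisfy
$$\varphi'(0)=\beta_*\varphi(0),\qquad\beta_*=c/(4\rho).$$
By (11), $\operatorname{Im}\beta_*>0$.

Let $\varepsilon>0$ be small. Since $\beta$ and $\beta_*$ both lie in the upper half-plane, there are $a>0$ and $b\in\mathbb R$ with
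$$\beta=b+\frac{\beta_*}{a^2(1-\varepsilon\beta_*)}.$$
As $\varepsilon\to0$, both $a$ and $b$ converge, and the limit of $a$ is positive. Choose a smooth positive function $f$ on $[0,3\rho]$, bounded uniformly in $\varepsilon$, such that:

* $f(x)=a(1+bx)$ near $0$, and $\int_0^\varepsilon f^{-2}=\varepsilon$;
* $f=1$ on $[\varepsilon,\rho+\varepsilon]$;
* $f=\varepsilon$ on $[\rho+2\varepsilon,3\rho]$.

To meet the integral condition, take $f$ constant on most of $(0,\varepsilon)$ and adjust that constant within $[1/2,2]$. Then $W=f''/f$ is real and lies in $C_c^\infty(0,3\rho)$.

Fix a smooth cutoff $\omega$ equal to $1$ on $[0,2\rho]$ and to $0$ near $3\rho$. For $\varphi_0=u_0$ and $\varphi_0=v_0$, define $u$ and $v$ respectively by
$$\varphi(x)=\begin{cases}\varphi_0(0)\,f(x)\Big(1-\beta_*\int_x^\varepsilon f^{-2}\Big),&0\le x\le\varepsilon,\\[1mm] \varphi_0(x-\varepsilon),&\varepsilon\le x\le\rho+\varepsilon,\\[1mm] \varphi_0(\rho)\,f(x)\,\omega(x),&\rho+\varepsilon\le x\le3\rho.\end{cases}$$
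Values and first derivatives match at both junctions. The choice of $a$ and $b$ gives $\varphi'(0)=\beta\varphi(0)$. So $u,v\in\mathcal D$.

We have $L\varphi=0$ on $(0,\varepsilon)$ and on $(\rho+\varepsilon,2\rho)$, and $L\varphi=O(\varepsilon)$ on $(2\rho,3\rho)$. Outside $[\varepsilon,\rho+\varepsilon]$, the function $\varphi$ has $L^2$ norm $O(\sqrt\varepsilon)$. Therefore, as $\varepsilon\to0$,
$$\|(L-z_*)u\|+\|(L-z_*)v-u\|=O(\sqrt\varepsilon),\qquad\|v\|=O(1),\qquad\|u\|\to\|u_0\|>0 .$$
This contradicts Step 2. Hence every $\mathcal O_M$ is dense.

**Step 4: conclusion.** By Baire's theorem, some $(h,t)$ lies in $\mathcal O_M$ for all $M\in\mathbb N$. The operator $T_{t\Omega_h,\alpha}$ is unitarily equivalent to $t^{-2}T(h,t)$. So it has $\sup_S\|P_S\|=\infty$, which proves Theorem 2 for $d=2$.

For $d>2$, take $\Omega=t\Omega_h\times(0,1)^{d-2}$. Let $e$ be a Robin eigenfunction of the cube, with eigenvalue $\nu$. If $f$ is a finite sum of planar root functions, then
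$$P_{S+\nu}(f\otimes e)=(P_Sf)\otimes e .$$
Such $f$ are dense by Theorem 1. So the Riesz projections of $T_{\Omega,\alpha}$ are not uniformly bounded either. ∎
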